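\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newcommand{\gf}{\gamma_f}
\newcommand{\eps}{\varepsilon}
\setlist{itemsep=2pt,topsep=4pt}

\title{Shrinking Instead of Partitioning:\\
A Short Proof of Tight Constant-Round Covering\\ with Short Broadcasts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Amiri, Siebertz, and Wawrzyniak showed that, on networks excluding a fixed minor, local covering linear programs with bounded costs can be solved within a factor $1+\delta$ in a constant number of deterministic broadcast CONGEST rounds.
From this they obtained exact coefficients for dominating set, including the optimal factor seven on planar graphs.
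We give short, self-contained proofs of both theorems in their full generality.

Our solver never divides the network into parts.
It shrinks the constraints until their number is linear in the optimum, removes the large degrees, and runs subgradient descent.
It needs no initial cover, owner graph, separator theorem, random partition, derandomization, or local search.
For a fixed class, its round bound is polynomial in $1/\delta$ and the largest cost.
For domination, one counting lemma covers all three cases of the original theorem.
\end{abstract}

\section{Introduction}

In a local covering problem, certain vertices of a network must each be served by a vertex at distance at most one.
Dominating set is the basic example.
We work in \emph{broadcast CONGEST}: vertices have distinct $O(\log n)$-bit identifiers and unlimited computing power, and in each round a vertex sends one $O(\log n)$-bit message, which all its neighbors receive.
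Degrees are unbounded, so a vertex cannot even report its neighborhood in constant time.

\paragraph{The planar problem.}
Constant-round approximation of planar dominating set began with Lenzen, Oswald, and Wattenhofer~\cite{LOW}, and no deterministic algorithm can beat the factor seven~\cite{HLS}.
With unbounded messages, the factor was recently lowered to $8+\eps$~\cite{Waw} and then to $7+\eps$~\cite{AS,Pic}.
Amiri, Siebertz, and Wawrzyniak~\cite{ASW} reached exactly seven, with short broadcasts.
Most of their proof goes into a general solver for fractional covering.
We replace that solver by a much simpler one.
The theorems below are theirs, and we keep their lettering.

\subsection{A solver for local covering programs}

An \emph{instance} on a graph $G$ consists of a set $R$ of \emph{demands} and, for every $r\in R$, a nonempty \emph{list} $C(r)\subseteq N[r]$.
The vertices that occur in lists are \emph{candidates}, and each has a cost $c_v\in\{1,\dots,b\}$.
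A vertex knows its cost and whether it is a demand.
For $v\in N[r]$, both $r$ and $v$ know whether $v\in C(r)$.
Write $x(S)=\sum_{v\in S}x_v$ and $c(x)=\sum_vc_vx_v$.
A \emph{fractional cover} is a vector $x\ge0$ with $x(C(r))\ge1$ for all $r\in R$, and $\tau$ denotes the least cost of one.

The \emph{density} of a graph is its number of edges divided by its number of vertices.
Let $\mathcal C_\rho$ be the class of graphs all of whose nonempty minors have density at most $\rho$.
Planar graphs belong to $\mathcal C_3$, and excluding any fixed minor places a class in some $\mathcal C_\rho$~\cite{Mader}.

\begin{mainthm}\label{thm:A}
Fix rationals $\rho\ge1$ and $\delta>0$ and an integer $b\ge1$.
A deterministic broadcast CONGEST algorithm computes a fractional cover of cost at most $(1+\delta)\tau$ for every instance on every $G\in\mathcal C_\rho$, in a number of rounds depending only on $\rho,\delta,b$.
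It is given neither $n$, nor a degree bound, nor any additional structure.
\end{mainthm}

\subsection{Exact coefficients for domination}

Let $\gf(G)$ be the fractional domination number, that is, the value of $\tau$ for $R=V(G)$, closed neighborhoods as lists, and unit costs.

\setcounter{mainthm}{2}
\begin{mainthm}\label{thm:C}
In each of the following cases, a deterministic constant-round broadcast CONGEST algorithm finds a dominating set of size at most $(2a+1)\gf(G)$.
\begin{enumerate}[label=(\roman*)]
\item $a\ge1$ is a fixed rational and $G\in\mathcal C_a$.
\item $1\le a\le\rho$ are fixed rationals, $2a$ is not an integer, $G\in\mathcal C_\rho$, and all subgraphs of $G$ have density at most $a$.
\item $g\ge3$ is a fixed integer, $a=g/(g-2)$, and $G$ is planar of girth at least $g$.
\end{enumerate}
The algorithm receives no input beyond the fixed parameters and the identifiers.
\end{mainthm}

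For planar graphs the coefficient is seven, and for triangle-free planar graphs it is five.

\paragraph{Organization.}
Section~\ref{sec:overview} describes the ideas, Section~\ref{sec:related} their sources, and Section~\ref{sec:tools} two counting tools.
Section~\ref{sec:rounding} derives Theorem~\ref{thm:C} from Theorem~\ref{thm:A}.
Section~\ref{sec:solver} proves Theorem~\ref{thm:A} and can be read directly after Section~\ref{sec:tools}.
The only graph-theoretic results that we use without proof are Menger's theorem and, for planar graphs, Euler's formula.

\section{An intuitive overview of the proof}\label{sec:overview}

The solver of~\cite{ASW} first computes a constant-factor cover.
It builds an auxiliary graph on this cover, proves a separator theorem for that graph, and partitions it at random.
It then solves every possible part by a bounded search for a short certificate, and averages over all partitions.
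We observe that a variant of the first stage alone can reduce the linear program itself, after which the other stages are unnecessary.

Suppose that many demands have lists $\{u,v,w_1\},\{u,v,w_2\},\dots$ with distinct $w_i$.
A cover either puts weight almost one on $\{u,v\}$ or spends much more on the $w_i$.
In a sparse graph we can therefore afford to impose the constraint $x_u+x_v\ge1$.
We call $\{u,v\}$ a \emph{core}.
Its constraint makes every list containing it redundant.

To find cores with short messages, a demand reports only those candidates that lie in many lists, and only if it has few of them.
The reporting demands then retire, along with all demands whose lists contain a core, and the process repeats.
After a constant number of passes, only $O(\tau)$ constraints remain.
Otherwise Menger's theorem would give many disjoint paths, each touching a core from every pass, and these would contract to a dense minor.

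Once there are $O(\tau)$ constraints and interchangeable candidates have been merged, the program has $O(\tau)$ nonzero entries.
We can then pay outright for all rows and columns of large degree.
On the rest, subgradient descent reaches a small error per variable in constantly many steps, and this is a small relative error.

\section{Related work}\label{sec:related}

\paragraph{Reduction to bounded degree.}
The closest earlier algorithm in its overall plan is Picavet's~\cite{Pic}, which builds on Heydt et al.~\cite{HKOSV}.
It adds constraints of bounded size for common neighborhoods that are hard to dominate, and sparsifies them with sunflowers.
It then keeps one candidate per trace, selects vertices of high degree, and solves a program of bounded degree.
Our second step is his trace reduction, adapted to costs and broadcasts.
His result holds on more general graphs, but it uses unbounded messages, concerns unweighted domination, and compares with the integral optimum.
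Replacing a large common neighborhood by one constraint goes back at least to the kernel of Philip, Raman, and Sikdar~\cite{PRS}.

\paragraph{Pruning and rounding.}
Several ingredients come from~\cite{ASW} and are proved again here.
Our passes are modeled on their initial-cover procedure, including the idea of contracting paths that meet every pass.
Our cores are a version with multiplicities of their essential sets, which resemble the flowers of H\aa stad, Jukna, and Pudl\'ak~\cite{HJP}.
Lemmas~\ref{lem:links} and~\ref{lem:few} adapt their counts of pairs and of essential sets.
In Section~\ref{sec:rounding}, the budget transfer, the rounding rule, and the use of its saving to cancel the solver's error are also theirs.

The new points are the following.
The passes shrink lists instead of selecting vertices, and this nearly preserves the \emph{fractional} optimum (Lemma~\ref{lem:value}).
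The demands that survive are counted through distinct cores and Menger's theorem (Lemma~\ref{lem:size}).
Finally, Lemma~\ref{lem:count} handles all cases of Theorem~\ref{thm:C} together, without a separate face count at girths four and six.

\paragraph{Programs of bounded degree.}
Faster algorithms for our last step are known~\cite{KMW}.
We use the classical subgradient method~\cite{Shor} because its analysis takes only a few lines.

\section{Notation and elementary counting tools}\label{sec:tools}

Graphs are finite and simple.
We write $V=V(G)$, $N[X]$ for the closed neighborhood of a set $X$, and $e(X)$ for the number of edges of $G[X]$.
Forests have infinite girth.
Since costs are at least one, $x(V)\le c(x)$.
Summing the covering constraints therefore gives
\begin{equation}\label{eq:packing}
 \text{if every candidate lies in at most $M$ of some $m$ lists, then } m\le M\tau .
\end{equation}
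We use Menger's theorem in this form~\cite[Chapter~9]{Sch}: for vertex sets $A,B$ of a digraph, the maximum number of vertex-disjoint directed $A$--$B$ paths equals the minimum size of a vertex set meeting all such paths.

\begin{lemma}\label{lem:inc}
If all subgraphs of $G$ have density at most $a$, then for all $A,B\subseteq V$,
\[
 \sum_{v\in A}|N[v]\cap B|\le a(|A|+|B|)+|A\cap B|.
\]
\end{lemma}
\begin{proof}
An edge is counted twice only if both ends lie in $A\cap B$.
So the sum is at most $e(A\cup B)+e(A\cap B)+|A\cap B|$.
\end{proof}

\begin{lemma}\label{lem:links}
Let $p,h\ge1$ be integers, let $G\in\mathcal C_p$, and put $d=h^2(p+1)$.
Suppose that some vertices $r$ are each given a set $L(r)\subseteq N[r]$ of size at most $h$.
Call two vertices \emph{linked} if they lie in a common $L(r)$.
Then $V$ can be ordered so that every vertex is linked to at most $d$ earlier vertices.
Moreover, every $U\subseteq V$ contains at most $2^d|U|$ distinct nonempty sets $L(r)$.
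\end{lemma}
\begin{proof}
The graph of links is a union of $\binom h2$ graphs, to each of which every $r$ contributes at most one edge.
Fix one of them and a set $U$.
At most $|U|$ of its edges inside $U$ are contributed by vertices of $U$.
For each other edge inside $U$, contract a contributing vertex into one of the two ends.
This gives a minor of $G$ on $U$, so there are at most $p|U|$ such edges.
Thus every subgraph of the graph of links has average degree at most $d$.
Repeatedly remove a vertex of least degree, and order the vertices in reverse order of removal.
Finally, a nonempty $L(r)$ consists of its last vertex and a subset of the earlier vertices linked to it.
\end{proof}

\section{From the solver to exact coefficients}\label{sec:rounding}

We prove Theorem~\ref{thm:C}, assuming Theorem~\ref{thm:A}.
In all three cases $G$ lies in a fixed class $\mathcal C_\rho$, and its subgraphs have density at most $a$.
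In addition, either $2a$ is not an integer, or for some fixed $g\ge3$
\begin{equation}\label{eq:girth}
 \text{$G$ has girth at least $g$, and its minors of girth at least $g$ have density at most $a$.}
\end{equation}
In case~(i) we take $g=3$.
In case~(iii), both density statements follow from Euler's formula.
Put $\beta=2a+1$, and let $\mu$ be the denominator of $a$.
In this section, constants in $O(\cdot)$ depend only on $a$ and $g$.

\subsection{Transferring the budget}

Let $B$ be the set of vertices of degree greater than $2a$, and put
\[
 Z=N[N[B]],\qquad F=V\setminus Z,\qquad R_0=V\setminus N[F],\qquad
 c_v=\beta-|N(v)\cap F|\quad(v\in Z).
\]
We select $F$, so it remains to dominate $R_0$.
By definition, $N[B]\subseteq R_0$, $N[R_0]\subseteq Z$, and $c_v=\beta$ on $R_0$.
A vertex of $Z\setminus R_0$ has degree at most $2a$, and neither it nor its neighbors in $F$ belong to $R_0$.
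Hence
\begin{equation}\label{eq:cheap}
 |N[v]\cap R_0|\le c_v-1\qquad(v\in Z\setminus R_0).
\end{equation}
In particular, $1\le c_v\le\beta$ on $Z$.

Let $\tau_0$ be the fractional optimum for the demands $R_0$, the lists $N[r]$, and these costs.
Take an optimal fractional dominating vector $y$ of $G$.
Then $\tau_0\le\sum_{v\in Z}c_vy_v$, and summing the constraints of $y$ over $F$ gives $|F|\le\sum_v|N[v]\cap F|\,y_v$.
When we add these inequalities, every $y_v$ has coefficient at most $\beta$.
Therefore
\begin{equation}\label{eq:budget}
 |F|+\tau_0\le\beta\,\gf(G).
\end{equation}

\subsection{Rounding with a saving}

Let $x$ be any fractional cover of $R_0$, and put $t=1/(a+1)$.
Define, in this order,
\begin{align*}
 W&=\{v\in R_0:x_v>t\}, & R&=R_0\setminus N[W], & \chi(v)&=|N[v]\cap R|,\\
 H&=\{v\in Z:\chi(v)\ge\beta\}, & Y&=R\cap N[H], & U&=R\setminus Y.
\end{align*}
The set $D=W\cup H\cup U$ dominates $R_0$.
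Since $\chi=0$ on $W$, inequality~\eqref{eq:cheap} gives $H\subseteq R_0\setminus W$.
So $c_v=\beta$ and $x_v\le t$ on $H$.
On $Z'=Z\setminus(W\cup H)$ we have $\chi(v)<c_v$, again using~\eqref{eq:cheap}, and hence $c_v-\chi(v)\ge1/\mu$.

Put $j=|Y|-|H|$ and $E=\sum_{v\in H}(\chi(v)-\beta)\ge0$.
Lemma~\ref{lem:inc}, applied to $H$ and $Y$, yields
\begin{equation}\label{eq:excess}
 E+|H\setminus Y|\le aj .
\end{equation}
Thus $j\ge0$.
We compare both the saving and the output with
\[
 \sigma=|W|+j+x(Z').
\]

\begin{lemma}\label{lem:saving}
$c(x)-|D|\ge\sigma/(\mu(a+1))$.
\end{lemma}
\begin{proof}
The constraints of $R$ sum to $\sum_{v\in H\cup Z'}\chi(v)x_v\ge|R|$.
With the bounds above on $W$, $H$, and $Z'$, this gives
\[
 c(x)\ge\beta t|W|+|R|-tE+x(Z')/\mu .
\]
Also $|D|\le|W|+|H|+|U|=|W|+|R|-j$.
Subtracting and using $E\le aj$, we obtain
$c(x)-|D|\ge(a|W|+j)/(a+1)+x(Z')/\mu$.
\end{proof}

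\begin{lemma}\label{lem:count}
$|D|=O(\sigma)$.
\end{lemma}
\begin{proof}
Since $|D|\le|W|+|R|$, it suffices to bound $|R|$.
Let $Q=\{r\in R:\chi(r)=\beta\}$ and $X=R\setminus Q$.
A vertex of $X$ lies in $U$, or in $Y\setminus H$, or in $H$ with $\chi>\beta$.
Only candidates in $Z'$ cover $U$, so $|U|\le\sum_{v\in Z'}\chi(v)x_v\le\beta x(Z')$.
By~\eqref{eq:excess}, $|Y\setminus H|=j+|H\setminus Y|\le(a+1)j$, and the third kind numbers at most $\mu E\le\mu aj$.
Hence $|X|=O(\sigma)$.
If $2a$ is not an integer, then $Q$ is empty and we are done.

Otherwise~\eqref{eq:girth} holds, and every vertex of $Q$ has exactly $2a$ neighbors in $R$.
As $G[R]$ has average degree at most $2a$, at most $2a|X|$ edges join $Q$ to $X$.
Consequently
\[
 e(Q)\ge a|Q|-a|X|.
\]

\emph{Vertices of large degree.}
Every vertex of $Q\cap B$ has a neighbor outside $R$.
This neighbor lies in $N[B]\subseteq R_0$, and hence in $N[W]\setminus W$.
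Because $G[Q]$ has maximum degree at most $2a$, a greedy choice gives a set $A\subseteq Q\cap B$ with pairwise distances at least $g$ in $G[Q]$ and with $|Q\cap B|=O(|A|)$.
Contract every vertex of $N[W]\setminus W$ into a neighbor in $W$.
Keep only the vertices of $Q\cup W$, the edges of $G[Q]$, and one edge from each vertex of $A$ to $W$.
A cycle of this minor either lies in $G[Q]$ or contains a path of $G[Q]$ between two distinct vertices of $A$.
So the minor has girth at least $g$, and~\eqref{eq:girth} gives $e(Q)+|A|\le a(|Q|+|W|)$.
Therefore $|A|\le a(|W|+|X|)=O(\sigma)$.

\emph{The rest of $Q$.}
Let $Q^*$ consist of the vertices of $Q$ that lie in $B$ or have a neighbor in $X$.
We have shown that $|Q^*|=O(\sigma)$.
A vertex of $Q\setminus Q^*$ has degree exactly $2a$ in $G$, and all its neighbors lie in $Q$.
Every vertex of $Q\subseteq Z$ has a path of length at most two to $B$, and this path cannot leave $Q$ or end before it meets $Q^*$.
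Thus $|Q|\le(1+2a+4a^2)|Q^*|=O(\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Lemmas~\ref{lem:saving} and~\ref{lem:count}, there is a rational $\delta>0$, depending only on $a$ and $g$, such that $(1+\delta)|D|\le c(x)$ for every fractional cover $x$ of $R_0$.
Apply Theorem~\ref{thm:A} with this accuracy and the integer costs $\mu c_v$.
Then $c(x)\le(1+\delta)\tau_0$, so $|D|\le\tau_0$.
By~\eqref{eq:budget}, the dominating set $F\cup D$ has size at most $\beta\gf(G)$.
Outside the solver, the vertices only broadcast their membership in $B$, $N[B]$, $F$, $R_0$, $W$, $R$, and $H$.
\end{proof}

\section{Constructing the fractional solver}\label{sec:solver}

We return to an arbitrary instance with demands $R$ and optimum $\tau$.
The algorithm has three steps.
\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=*]
\item Shrink lists and discard redundant demands until $O(\tau)$ demands remain.
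\item Merge interchangeable candidates and pay for the large degrees.
\item Solve the remaining program by subgradient descent.
\end{enumerate}
Put $\eps=\min\{\delta,1\}/5$ and
\begin{gather*}
 p=\lceil\rho\rceil,\qquad h=4p,\qquad T=2^p,\qquad d=h^2(p+1),\\
 k=\lceil bTh(d+h)/\eps\rceil,\qquad q=d+k,\qquad M=hq^h .
\end{gather*}
The vertices begin by exchanging identifiers.
A vertex that is both a demand and a candidate plays the two roles separately.

\subsection{Shrinking the lists}

We make $T$ passes.
Let $R_i$ be the set of demands that are \emph{active} at the start of pass $i$, with $R_1=R$.
Active demands still have their original lists.
In pass $i$, a candidate is \emph{heavy} if it lies in the lists of more than $h$ active demands.
Let $K_i$ be the set of heavy candidates, and put $\Lambda(r)=C(r)\cap K_i$.
An active demand $r$ is \emph{short} if $|\Lambda(r)|\le h$.

Let $\nu(S,X)$ count the short demands $r$ with $S\subseteq\Lambda(r)$ and $\Lambda(r)\cap X=\varnothing$.
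A nonempty set $S$ is a \emph{core} of the pass if
\[
 \nu(S,X)>q\qquad\text{for every set $X$ of at most $q$ vertices disjoint from $S$.}
\]
Taking $X=\varnothing$ shows that a core consists of at most $h$ heavy candidates.
The pass applies two rules.
\begin{enumerate}[label=(\alph*)]
\item Every active demand whose list contains a core replaces its list by an inclusion-minimal such core and retires.
Of the demands that choose the same core, we keep the one with the smallest identifier and discard the others.
\item Every other short demand retires, and is kept with its list unchanged.
\end{enumerate}
The remaining active demands form $R_{i+1}$.
Those in $R_{T+1}$ are the \emph{survivors}, and they are also kept unchanged.
Let $R'$ be the set of all kept demands, with their final lists, and let $\tau'$ be the optimum of this instance.
Every original list contains a list of $R'$, so every fractional cover of $R'$ covers $R$.

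Call a core $S$ \emph{minimal at} $v\in S$ if no proper subset of $S$ containing $v$ is a core.
An inclusion-minimal core is minimal at each of its vertices.

\begin{lemma}\label{lem:few}
Fix a pass and a candidate $v$.
The cores minimal at $v$ and the demands that retire under~(b) with $v$ in their list number at most $M$ in total.
\end{lemma}
\begin{proof}
If $v$ is not heavy, it lies in no core and in at most $h\le M$ active lists.
So let $v\in A\subseteq K_i$.
Let $f(A)$ count the cores minimal at $v$ that contain $A$, together with the demands $r$ retiring under~(b) that have $A\subseteq\Lambda(r)$.
If $|A|>h$, then $f(A)=0$.
If $A$ is a core, then $f(A)\le1$, since only $A$ itself can be counted.

Otherwise there is a set $X$ of at most $q$ vertices, disjoint from $A$, with $\nu(A,X)\le q$.
Every core $S\supseteq A$ meets $X$, because $\nu(S,X)\le\nu(A,X)$.
For all but at most $q$ of the counted demands, $\Lambda(r)$ also meets $X$.
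Hence
\[
 f(A)\le q+\sum_{u\in X\cap K_i}f(A\cup\{u\}).
\]
Downward induction on $|A|$ gives $f(\{v\})\le q+q^2+\dots+q^h\le M$.
\end{proof}

\paragraph{Communication.}
Active demands announce themselves, then heavy candidates do, and then each short demand broadcasts $\Lambda(r)$.
A candidate $v$ now knows every such set containing $v$.
No other set affects $\nu(S,X)$ when $v\in S$, so $v$ can find the at most $M$ cores minimal at $v$, and it broadcasts them.
An active demand thereby hears every inclusion-minimal core inside its list.
If there is one, it broadcasts a smallest core heard inside its list as its choice.
For each of its cores, $v$ then announces the smallest identifier that chose it.
Sending one identifier per round, a pass takes $O(hM)$ rounds, and all vertices learn their new incidences.

\subsection{The optimum barely increases}

\begin{lemma}\label{lem:value}
$\tau'\le(1+\eps)\tau$.
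\end{lemma}
\begin{proof}
Let $x$ be an optimal cover of the original instance, and fix a pass.
Order the vertices by Lemma~\ref{lem:links}, applied to the sets $\Lambda(r)$ of the short demands.
For a heavy candidate $v$, let $\alpha_v$ be the total weight under $x$ of the later vertices linked to $v$, and put
\[
 \lambda_v=\sum_{r\text{ short},\ v\in\Lambda(r)}x\bigl(C(r)\setminus\Lambda(r)\bigr).
\]
Every vertex is linked to at most $d$ earlier ones, so $\sum_v\alpha_v\le d\,x(V)$.
A short demand occurs in at most $h$ of the sums $\lambda_v$, and a candidate that is not heavy lies in at most $h$ active lists.
So $\sum_v\lambda_v\le h^2x(V)$.

Let $S$ be a core and $v\in S$.
Let $X$ consist of the vertices outside $S$ that are linked to $v$ and either precede $v$ or have weight greater than $\alpha_v/k$.
Then $|X|\le d+k=q$.
Hence more than $q\ge k$ short demands $r$ satisfy $S\subseteq\Lambda(r)$ and $\Lambda(r)\cap X=\varnothing$.
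One of them has $x(C(r)\setminus\Lambda(r))\le\lambda_v/k$.
Every vertex of $\Lambda(r)\setminus S$ is linked to $v$ and lies outside $X$, so its weight is at most $\alpha_v/k$.
Therefore
\[
 1\le x(C(r))\le x(S)+\frac{h\alpha_v+\lambda_v}{k}.
\]
Adding $(h\alpha_v+\lambda_v)/k$ to the weight of each heavy $v$ thus covers every core of the pass.
These increments cost at most $bh(d+h)x(V)/k\le\eps\tau/T$.
The vector $x$ plus the increments of all $T$ passes covers $R'$.
\end{proof}

\subsection{Few demands remain}

\begin{lemma}\label{lem:size}
$|R'|\le\Gamma\tau'$, where $\Gamma=TM\bigl(1+2h(p+1)\bigr)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:few}, every candidate lies in at most $TM$ final lists of demands that retired and were kept.
By~\eqref{eq:packing}, there are at most $TM\tau'$ such demands.
Let $Y$ consist of all demands that retired under~(b) and all vertices of chosen cores.
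Then $|Y|\le hTM\tau'$, and it remains to show that there are at most $2(p+1)|Y|$ survivors.

\emph{Levels.}
Give the sets $R_1,K_1,R_2,K_2,\dots,K_T,R_{T+1}$ the numbers $1,2,\dots,2T+1$.
The \emph{level} of a vertex in their union is the largest number of a set containing it.
Survivors have level $2T+1$, and for $i\le T$ a vertex of level $2i-1$ retired in pass $i$.
A vertex of $K_i$ lies in more than $h$ lists of $R_i$.
A demand of $R_{i+1}$ was not short in pass $i$, so it has more than $h$ candidates in $K_i$.
Allowing for a self-incidence, every vertex of level $\ell\ge2$ has at least $h$ neighbors of level at least $\ell-1$.
Draw an arc from it to each of these neighbors.

\emph{There are few disjoint descents.}
A \emph{descent} is a directed path from a survivor to a vertex of level one that avoids $Y$.
An arc lowers the level by at most one, so a descent visits every level.
For each $i\le T$, it therefore contains a demand that retired in pass $i$.
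This demand is outside $Y$, so it chose a core $S_i\subseteq Y$ among its neighbors.
These cores are distinct: for $i<j$, the demand that chose $S_j$ stayed active in pass $i$, so its list does not contain $S_i$.
As $T=2^p$ distinct nonempty sets have at least $p+1$ elements in their union, the descent has at least $p+1$ neighbors in $Y$.
Contracting $m$ disjoint descents gives a minor with $m+|Y|$ vertices and at least $(p+1)m$ edges.
Its density is at most $p$, so $m\le p|Y|$.

\emph{Cutting them off.}
By Menger's theorem, there is a set $Z\supseteq Y$ with $|Z|\le(p+1)|Y|$ that meets every directed path from a survivor to level one.
Let $A$ be the set of vertices reachable from survivors by directed paths avoiding $Z$.
No vertex of $A$ has level one, so each has at least $h=4p$ neighbors in $A\cup Z$.
Hence
\[
 4p|A|\le2e(A\cup Z)\le2p(|A|+|Z|),
\]
which gives $|A|\le|Z|$.
All survivors lie in $A\cup Z$, so there are at most $2(p+1)|Y|$ of them.
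\end{proof}

\subsection{Removing the large degrees}

The \emph{trace} of a candidate is the set of demands of $R'$ whose lists contain it.
Among candidates with the same nonempty trace of size at most $h$, keep a cheapest one, breaking ties by identifier, and delete the others from all lists.
This leaves the optimum $\tau'$ unchanged.

We now bound the total length of the lists.
By Lemma~\ref{lem:links}, applied to the traces of size at most $h$, these traces contribute at most $h2^d|R'|$ entries.
Let $B$ be the set of candidates with larger traces, and let $I$ be their contribution.
Then $I\ge4p|B|$, so Lemma~\ref{lem:inc} gives
\[
 I\le p|R'|+(p+1)|B|\le p|R'|+I/2 .
\]
By Lemma~\ref{lem:size}, the total length is therefore at most $\Gamma'\tau'$, where $\Gamma'=(h2^d+2p)\Gamma$.

Put $\Delta=\lceil2b\Gamma'/\eps\rceil$.
Every demand with more than $\Delta$ candidates selects one of them.
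Every candidate that lies in more than $\Delta$ of the other lists selects itself.
Each rule selects at most $\Gamma'\tau'/\Delta$ vertices.
Give the selected vertices weight one, at a total cost of at most $\eps\tau'$, and drop the demands that they cover.
In the remaining instance, every list has at most $\Delta$ entries, every candidate lies in at most $\Delta$ lists, and the optimum $\tau''$ is at most $\tau'$.

\paragraph{Communication.}
Candidates with traces of size at most $h$ broadcast their trace and cost.
A demand in a trace hears all candidates with that trace, so all demands make the same deletions.
Each demand then broadcasts either its list, of length at most $\Delta$, or the one candidate that it selects.
Finally, the selected vertices and then the remaining demands announce themselves.
This takes $O(\Delta)$ rounds.

\subsection{Solving the remaining program}

\begin{lemma}\label{lem:descent}
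Put $s=\lceil b^2\Delta^4/\eps\rceil$.
A fractional cover of the remaining instance of cost at most $(1+\eps)\tau''$ can be computed in $O(s^2)$ rounds.
\end{lemma}
\begin{proof}
By~\eqref{eq:packing} there are at most $\Delta\tau''$ demands, so the number $m$ of candidates is at most $\Delta^2\tau''$.
On $[0,1]^m$, consider the convex function
\[
 \phi(x)=c(x)+b\sum_r\max\{0,\,1-x(C(r))\}.
\]
An optimal cover $x^*$ lies in this cube and has $\phi(x^*)=\tau''$.
A subgradient of $\phi$ at $x$ is given by
\[
 g_v(x)=c_v-b\,\bigl|\{r:v\in C(r),\ x(C(r))<1\}\bigr|,\qquad |g_v(x)|\le b\Delta .
\]
Start with $x^0=0$, and obtain $x^{t+1}$ from $x^t-g(x^t)/s$ by clipping each coordinate to $[0,1]$.
An iteration takes two rounds: candidates broadcast their weights, and uncovered demands announce themselves.
Clipping does not increase the Euclidean distance to $x^*$, so the subgradient inequality gives
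\[
 \|x^{t+1}-x^*\|^2\le\|x^t-x^*\|^2-\frac2s\bigl(\phi(x^t)-\tau''\bigr)+\frac{mb^2\Delta^2}{s^2}.
\]
Sum this over $0\le t<s^2$, and use $\|x^0-x^*\|^2\le m$.
By convexity, the average $\bar x$ of these $s^2$ iterates satisfies
\[
 \phi(\bar x)-\tau''\le\frac{m(1+b^2\Delta^2)}{2s}\le\frac{b^2\Delta^4}{s}\,\tau''\le\eps\tau''.
\]
Finally, every demand asks one of its candidates to add the coverage that it still lacks under $\bar x$.
The result is a fractional cover of cost at most $\phi(\bar x)$.
All transmitted weights are multiples of $s^{-3}$ in $[0,1]$, so they have constant length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Add the weights of the selected vertices to the cover from Lemma~\ref{lem:descent}.
The sum covers $R'$, and hence $R$.
By Lemma~\ref{lem:value}, its cost is at most
\[
 \eps\tau'+(1+\eps)\tau''\le(1+2\eps)(1+\eps)\tau\le(1+\delta)\tau .
\]
The schedule has $O(ThM+\Delta+s^2)$ rounds and depends only on $\rho,\delta,b$.
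The vertex orders, paths, and minors occur only in the analysis.
\end{proof}

\section{Scope and limits of the method}

For fixed $\rho$, the parameters $M$, $\Delta$, and $s$ are polynomial in $b/\eps$, and so is the number of rounds.
The exponent is $O(\rho)$, and we have not tried to optimize it.

We have proved Theorems~A and~C of~\cite{ASW} in full.
We have not recovered the explicit slack constants of their Theorem~B, which Theorem~C does not need.
Nor do we treat their integral approximation schemes, surfaces, total domination, or lower bounds.
Wherever those arguments use Theorem~A only through its statement, the present solver can be substituted.

In the solver, only Lemma~\ref{lem:size} uses minors of unbounded depth; all other contractions are of stars.
It would be interesting to know whether Theorem~\ref{thm:A} extends to classes of bounded expansion with short broadcasts.

\end{document}
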